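# Stochastic nonlinear diffusion with arbitrary maximal monotone graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phase change and saturated flow under random forcing lead to equations of the form
$$dv-\Delta u\,dt=f(x,v)\,dt+g(x,v)\cdot dW,\qquad v\in\alpha(u).$$
For smooth nonlinear $g$, we prove existence, pathwise uniqueness, and $L^1$-comparison for every maximal monotone graph $\alpha$. No coercivity, growth, or continuity is required of $\alpha$ or of its inverse. Solutions depend continuously on the graph, strongly in $L^p$. The Stefan, Hele-Shaw, saturated filtration, and sandpile models, and the singular limits between them, thus belong to one theory.

The main tool is an Itô inequality for a vector-valued obstacle problem, which replaces the doubling of variables. We also show that nonlinear fluxes behave differently in the noncoercive case: in the Hele-Shaw limit, arbitrarily small noise erases a bounded nonlinear correction to Darcy's law.

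## 1. Introduction

Melting, injection into a Hele-Shaw cell, and filtration through partially saturated soil are governed by balance laws in which the conserved quantity is a monotone function of a potential. A random source leads to
$$dv-\operatorname{div}\beta(\nabla u)\,dt=f(x,v)\,dt+g(x,v)\cdot dW,\qquad v\in\alpha(u).\tag{1.1}$$
Vertical segments of the graph $\alpha$ describe latent heat, and horizontal ones describe saturation.

Scarpa & Stefanelli [27], following Sapountzoglou, Wittbold & Zimmermann [26], constructed martingale solutions when $\alpha$ is strongly monotone and linearly bounded, $\alpha^{-1}$ is sufficiently smooth, and the coefficients are Lipschitz functions of $u$. They proved uniqueness when one of the two operators is linear and symmetric. They also noted that the noncoercive graphs of Hele-Shaw flow and filtration lie outside their theory. Indeed, the Itô correction to the energy contains $(\alpha^{-1})'(v)|g|^2$, which has no meaning once $\alpha$ has a horizontal segment.

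This paper removes all structural assumptions on $\alpha$ for the problem
$$dv-\Delta u\,dt=f(x,v)\,dt+g(x,v)\cdot dW,\quad v\in\alpha(u),\quad u|_{\partial\mathcal O}=0,\quad v(0)=v_0.\tag{1.2}$$

For $g=0$, uniqueness of distributional solutions and continuous dependence on the graph go back to Brezis & Crandall [8] and Bénilan & Crandall [6]. For $g\ne0$, two methods are available.

The first uses monotonicity in $H^{-1}$. It admits multivalued graphs under growth or surjectivity conditions: see Barbu & Da Prato [2], Barbu, Da Prato & Röckner [3, 4], and, for the variational inequalities of Bensoussan & Răşcanu [7], the papers [17, 18, 24]. Stability in $H^{-1}$ was studied by Ciotir [10] and Gess & Tölle [19]. For general graphs this method needs noise that is Lipschitz in $H^{-1}$, which essentially forces $g$ to be affine in $v$.

The second method doubles the variables in $L^1$. It admits nonlinear $g$, but needs regularity of the diffusivity $(\alpha^{-1})'$. See Bauzet, Vallet & Wittbold [5], Debussche, Hofmanová & Vovelle [14], Gess & Hofmanová [16], and, closest to our problem, Dareiotis, Gerencsér & Gess [11] and Dareiotis, Gess & Tsatsoulis [12]. For a general graph the diffusivity is only a measure, and it is infinite at saturation.

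Our main results are well-posedness of (1.2) for every graph (Theorem 2.4) and strong continuity with respect to the graph (Theorem 2.5). Uniqueness needs no entropy condition. The price is smoothness of the noise: we use two derivatives of $g$ in $v$, whereas [11] allows Hölder coefficients for power-like nonlinearities.

One cannot simply replace $\Delta$ by a nonlinear operator in these theorems. Theorem 2.6 shows that, as $\alpha$ approaches the Hele-Shaw graph, solutions of (1.1) converge to the solution of (1.2) when $\beta-\mathrm{id}$ is bounded and the noise does not vanish at saturation. Without noise, the limit does depend on $\beta$.

The proof rests on two ideas. First, we lift $v$ to $(v,\varepsilon\delta_v)$, in the spirit of kinetic formulations [23]. This makes the noise linear, at the cost of a source of total mass $O(\varepsilon)$. We then compare two lifted solutions through an $L^1$-type functional regularized in $H^{-1}$. Its dual constraint is a spindle-shaped convex set, whose two vertices give the diffusion the correct sign for every graph. Adapting a convex set to the dynamics in this way is inspired by the work of Dupuis & Ishii [15] on the Skorokhod problem.

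Second, strong compactness requires ruling out oscillations of $v$ inside vertical segments of $\alpha$, where there is no diffusion. We follow the variance of a Young measure along the excursions of $v(\cdot,x)$ into such a segment. The mechanism is related to the nonincrease of mushy regions [20].

Section 2 states the results, and Section 3 collects the approximation theory. Sections 4 and 5 contain the Itô inequality and the compactness argument. The theorems are proved in Sections 6 and 7, and applied in Section 8.

## 2. Setting and statement of the main results

Let $\mathcal O\subset\mathbb R^d$ be open and bounded, and set $Q=(0,T)\times\mathcal O$. Let $W$ be a cylindrical Wiener process on $\ell^2$, defined on a stochastic basis satisfying the usual conditions. All processes are progressively measurable.

We write $\|\cdot\|_p$ for the norm of $L^p(\mathcal O)$, and $\|\cdot\|=\|\cdot\|_2$. The norm of $H^{-1}=H^{-1}(\mathcal O)$ dual to $\|\nabla\cdot\|$ is $\|\cdot\|_*$. The same symbols serve for Hilbert-valued functions. The Dirichlet heat semigroup is $P_s$, with kernel $p_s$. Set
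$$\mathbb L^p=L^p(\Omega\times Q),\qquad \mathbb L=\bigcap_{p<\infty}\mathbb L^p,\qquad \mathbb X=L^2(\Omega;C([0,T];H^{-1})).$$

We make the following assumptions.

**(H1)** $\alpha$ is a maximal monotone graph in $\mathbb R^2$, not identically zero, with $0\in\alpha(0)$. We write $\phi=\alpha^{-1}=\partial j$ with $j(0)=0$, and $D$ for the interior of the range of $\alpha$.

**(H2)** $f:\overline{\mathcal O}\times\mathbb R\to\mathbb R$ is continuous, and $L$-Lipschitz in its second variable.

**(H3)** $g:\mathbb R^d\times\mathbb R\to\ell^2$ has continuous derivatives with $|\nabla_x^i\partial_\xi^l g(x,\xi)|\le C(1+|\xi|)$ for $0\le i\le1$ and $0\le l\le2$. Moreover, $\partial_\xi g$ is bounded.

**(H4)** $v_0\in L^\infty(\mathcal O)$ takes values in $\overline D$.

We usually omit the argument $x$.

**Remark 2.1** (Hypothesis (H1)). The graph may be bounded, and may have infinitely many vertical and horizontal segments or a Cantor part.

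**Remark 2.2** (Hypothesis (H3)). The noise need not vanish on $\partial\mathcal O$ or at the endpoints of $D$. If it does not vanish at an endpoint, (1.2) is a reflection problem. We therefore use variational inequalities, as in [7, 17].

A *test process* is a process $Z\in\mathbb L$ with $j(Z)\in\mathbb L^1$ and $dZ=b\,dt+\varsigma\cdot dW$. Here $Z(0)\in H^{-1}$ is deterministic, and $\|b\|_*,\|\varsigma\|_*\in L^2(\Omega\times(0,T))$.

**Definition 2.3** (Solution). A *solution* to (1.2) is a process $v\in\mathbb X\cap\mathbb L$ with $j(v)\in\mathbb L^1$ such that, for all test processes and all $t$,
$$
\begin{aligned}
&\mathbb E\|v(t)-Z(t)\|_*^2+2\,\mathbb E\int_0^t\!\!\int_{\mathcal O}\big(j(v)-j(Z)\big)\\
&\qquad\le\|v_0-Z(0)\|_*^2+\mathbb E\int_0^t\Big(2(f(v)-b,v-Z)_*+\|g(v)-\varsigma\|_*^2\Big).
\end{aligned}\tag{2.1}
$$

Section 8.1 relates this notion to distributional solutions. We write $\alpha_n\to\alpha$, or equivalently $\phi_n\to\phi$, if the resolvents converge pointwise. A graph $\phi$ is *regular* if it is a smooth increasing function with $\phi(0)=0$ and with $\phi'$ and $1/\phi'$ bounded.

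**Theorem 2.4** (Well-posedness). *Assume* (H1)–(H4). *Then* (1.2) *has a unique solution on the given stochastic basis. Solutions with data $v_0,v_0'$ satisfy*
$$\mathbb E\|(v(t)-v'(t))^+\|_1\le e^{Lt}\|(v_0-v_0')^+\|_1\qquad\forall t\in[0,T].\tag{2.2}$$

**Theorem 2.5** (Dependence on the graph). *Let $(\alpha_n,v_{0,n})$ and $(\alpha,v_0)$ satisfy the assumptions, with the same $f$ and $g$. Suppose that $\alpha_n\to\alpha$, that $v_{0,n}\to v_0$ in $L^1$, and that $\sup_n\|v_{0,n}\|_\infty<\infty$. Then the solutions converge in $\mathbb X$ and in $\mathbb L^p$ for every $p<\infty$.*

**Theorem 2.6** (Noise linearizes the flux). *Assume* (H2)–(H4) *with $\alpha=\operatorname{sign}$, and let $g(x,1)\neq0$ and $g(x,-1)\ne0$ for a.e. $x$. Let $\beta:\mathbb R^d\to\mathbb R^d$ be continuous, with*
$$\beta(P)\cdot P>0\quad\text{for }P\ne0,\qquad\sup_P|\beta(P)-P|<\infty.$$
*Let $\phi_n\to\phi$ be regular, with $\phi_n'\to0$ locally uniformly in $(-1,1)$. Let $v_n\in L^2(\Omega\times(0,T);H_0^1)$ be any solutions to* (1.1) *with $u_n=\phi_n(v_n)$ and $v_n(0)=v_0$.*

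*Then $\beta(\nabla u_n)-\nabla u_n\to0$ in $\mathbb L^2$, and $v_n$ converges in $\mathbb X$ and in every $\mathbb L^p$, $p<\infty$, to the solution of* (1.2).

Theorem 2.6 also applies to martingale solutions, since the Yamada–Watanabe construction places countably many of them on one basis with one Wiener process.

## 3. Preliminary results

Let $\phi_n\to\phi$ be regular, with primitives $j_n$ vanishing at $0$. Then $\phi_n$ is locally uniformly bounded in $D$ and converges at the points of $D$ where $\phi$ is single-valued. Outside $\overline D$ we have $|\phi_n|\to\infty$.

Fix $k\in\mathbb R$ and $r>0$ with $[k-2r,k+2r]\subset D$. The subdifferential inequality at $k\pm2r$ gives
$$\zeta(\xi-k)\ge2r|\zeta|-C\qquad\text{if }\zeta\in\phi(\xi)\text{ or }\zeta=\phi_n(\xi).\tag{3.1}$$

**Definition 3.1** (Approximating sequences). An *approximating sequence* for $(\alpha,v_0)$ consists of solutions $v_n\in L^2(\Omega;C([0,T];L^2)\cap L^2(0,T;H^1_0))$ to
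$$dv_n=\operatorname{div}(\nabla u_n+R_n)\,dt+f(y_n)\,dt+g(y_n)\cdot dW,\qquad u_n=\phi_n(v_n),$$
such that:

- the graphs $\phi_n$ are regular and converge to $\phi$;
- the data $v_n(0)$ are deterministic, uniformly bounded, and converge to $v_0$ in $L^2$;
- $(y_n)$ is bounded in every $\mathbb L^p$, $p<\infty$;
- $|R_n|\le C$, $R_n\to0$ in $\mathbb L^2$, and $m_n:=(\nabla u_n+R_n)\cdot\nabla v_n\ge0$.

The sequence is *consistent* if $y_n-v_n\to0$ in $\mathbb L^2$.

Let $\eta\in C^2$ have bounded first and second derivatives, and let $k_0\in\mathbb R$. Itô's formula [21] gives, in distributions,
$$
\begin{aligned}
d\eta(v_n)={}&\Big(\Delta\Phi_n+\operatorname{div}(\eta'(v_n)R_n)+\eta'(v_n)f(y_n)\Big)dt\\
&+\eta''(v_n)\big(\tfrac12|g(y_n)|^2-m_n\big)dt+\eta'(v_n)g(y_n)\cdot dW,
\end{aligned}\tag{3.2}
$$
where $\Phi_n=\int_{k_0}^{v_n}\eta'\phi_n'$.

**Lemma 3.2** (A priori estimates). *Approximating sequences satisfy, for $2\le p<\infty$ and $s>0$,*
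$$\sup_t\mathbb E\|v_n(t)\|_p^p+\mathbb E\sup_t\|v_n(t)\|^2+\mathbb E\int_Q(m_n+|u_n|+u_nv_n)\le C_p,\tag{3.3}$$
$$\limsup_n\mathbb E\int_0^T\!\!\iint p_s(x,x')\big(u_n(x)-u_n(x')\big)\big(v_n(x)-v_n(x')\big)\le Cs.\tag{3.4}$$
*Estimate* (3.3) *does not use $R_n\to0$. It needs no prior bound on $y_n$ if $y_n=P_{s_n}v_n$ with $s_n\ge0$.*

*Proof.* Apply Itô's formula to convex truncations of $\|v_n\|_p^p$. Since $m_n\geq0$, the Gronwall and Burkholder inequalities give the bounds on $v_n$ and $m_n$, with constants independent of the graph. Itô's formula for $\|v_n-k\|_*^2$ bounds $\mathbb E\int_Qu_n(v_n-k)$, and (3.1) completes (3.3).

The operator $S=(-\Delta)^{-1}(1-P_s)$ satisfies $0\le S\le s$. Itô's formula for $(Sv_n,v_n)$ therefore gives
$$\mathbb E\int_Qu_n(v_n-P_sv_n)\le Cs+o(1).$$
Since $P_s1\le1$ and $u_nv_n\ge0$, symmetrization yields (3.4). ∎

When $R_n=0$ and $y_n$ is prescribed, the classical variational theory in $H^{-1}$ provides $v_n$ [22, 4]. The $H_0^1$ bound follows from the spectral Galerkin scheme. The same holds for $y_n=P_{s_n}v_n$ with $s_n>0$, because $P_{s_n}:H^{-1}\to L^2$ is bounded. In this case
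$$\|y_n-v_n\|_{\mathbb L^2}^2\le Cs_n/\inf\phi_n'.$$
Hence consistent sequences exist for every choice of regular $\phi_n\to\phi$.

The next lemma adapts the interior-point argument of Răşcanu [25] and Cépa [9].

**Lemma 3.3** (Almost solutions). *Let $M>0$ and $\theta\in(0,1/4)$. There are $n_\theta\in\mathbb N$ and a compact set $\mathcal Z_\theta\subset C([0,T];H^{-1})$ with the following property. If $\|y\|_{\mathbb L^4}\le M$, there are a process $\mathsf e\ge0$ and a test process*
$$dZ=(\Delta\tilde u+\tilde f)\,dt+\tilde g\cdot dW$$
*with paths in $\mathcal Z_\theta$, such that*
$$\|Z(0)-v_0\|_*^2+\mathbb E\int_0^T\big(\|\tilde f-f(y)\|_*^2+\|\tilde g-g(y)\|_*^2+\|\mathsf e\|_1\big)\le C_M\theta,\tag{3.5}$$
$$j_\bullet(Z)+\tilde u(\xi-Z)\le j_\bullet(\xi)+\theta|\xi|+\mathsf e\qquad\forall\xi\in\mathbb R.\tag{3.6}$$
*Here $j_\bullet$ is either $j$ or any $j_n$ with $n\ge n_\theta$.*

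*Proof.* Set $X=\int_0^\cdot f(y)\,dt+\int_0^\cdot g(y)\cdot dW$. Its norm in $C^{1/5}([0,T];L^2)$ has expectation at most $C_M$. Let $S$ be the first time its Hölder seminorm exceeds $\theta^{-2}$, so that $\mathbb P(S<T)\le C_M\theta^2$.

Put $Y=P_\theta X(\cdot\wedge S)$, extended by zero to negative times. Since $P_\theta$ maps $L^2$ to $L^\infty$, a backward time average $\hat Y$ over a short deterministic interval satisfies
$$|Y-\hat Y|\le\theta r,\qquad|\partial_t\hat Y|\le C_\theta.$$
Solve pathwise the Dirichlet problem
$$\partial_t\hat v=\Delta\hat u+\partial_t\hat Y,\qquad\hat u=\phi_l(\hat v),\qquad\hat v(0)=(1-\theta)v_0+\theta k.$$
The initial values lie in a compact subset of $D$. Compare $\pm\hat v$ with affine functions of time, and $\pm\hat u$ with a stationary paraboloid. This bounds $|\hat v|+|\hat u|$ by a constant independent of $l$ and $y$. Define
$$Z=(1-\theta)(\hat v+Y-\hat Y)+\theta k,\qquad\tilde u=(1-\theta)\hat u.$$
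Then $(\tilde f,\tilde g)=(1-\theta)1_{[0,S]}P_\theta(f(y),g(y))$, which gives (3.5) apart from the term $\mathsf e$. The paths of $Z$ are uniformly bounded and equicontinuous in distributions, which gives $\mathcal Z_\theta$.

Choose a constant $\delta\le\theta r$ with $\delta(1+|k|+|Z|)\le\theta$. If $l=n_\theta$ is large, $(\hat v,\hat u)$ lies within distance $\delta$ of a point $(\check v,\check u)$ of $\partial j_\bullet$. Thus $Z=(1-\theta)\check v+\theta k'$ with $|k'-k|\le2r$. By convexity,
$$j_\bullet(Z)+(1-\theta)\check u(\xi-Z)\le j_\bullet(\xi)+C\theta+\theta\check u(Z-k').$$
This proves (3.6) with $\mathsf e=C\theta(1+|\hat u|+|\hat u(Z-k)|)$.

Finally, (3.1) gives $\hat u(Z-k)\ge r|\hat u|-C$, while Itô's formula for $\|Z-k\|_*^2$ gives $\mathbb E\int_Q\hat u(Z-k)\le C_M$. Hence $\mathbb E\int_Q\mathsf e\le C_M\theta$. ∎

**Proposition 3.4** (Stability in $H^{-1}$). *Let $(v_n)$ and $(v_n')$ be approximating sequences for $(\alpha,v_0)$, possibly with different regular graphs.*

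1. *The sequence $(v_n)$ is tight in $C([0,T];H^{-1})$.*
2. *If $y_n-y_n'\to0$ in $\mathbb L^2$, then $v_n-v_n'\to0$ in $\mathbb X$.*
3. *If $y_n=v$ for a solution $v$ of* (1.2), *then $v_n\to v$ in $L^2(\Omega\times(0,T);H^{-1})$.*

*Proof.* Interlace the two sequences of graphs, and let $Z_n$ be given by Lemma 3.3 for $y=y_n$. For large $n$, convexity and (3.6) give
$$(u_n-\tilde u_n)(v_n-Z_n)\ge-\theta|v_n|-\mathsf e_n.$$
Itô's formula and the Burkholder and Gronwall inequalities yield $\limsup_n\|v_n-Z_n\|_{\mathbb X}^2\le C\theta$. This proves (1). In case (2) the same bound holds for $v_n'-Z_n$. In case (3), inequalities (2.1) and (3.6) give $\sup_t\mathbb E\|v-Z_n\|_*^2\le C\theta$. Let $\theta\to0$. ∎

## 4. An Itô inequality for the positive part

**Proposition 4.1** (Comparison). *Let $(v_n)$ and $(v_n')$ be consistent sequences for $(\alpha,v_0)$ and $(\alpha,v_0')$, with the same graphs $\phi_n$. Suppose both are tight in $L^2(Q)$. Then, for $0\le t_1<t_2\le T$,*
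$$\limsup_n\mathbb E\int_{t_1}^{t_2}\|(v_n-v_n')^+\|_1\,dt\le\|(v_0-v_0')^+\|_1\int_{t_1}^{t_2}e^{Lt}\,dt.$$

### 4.1. Linearizing the noise

Let $E=H^{-3}(\mathbb R)$ and $\mathbb H=\mathbb R\times E$, with norms $|\cdot|$. The map $\xi\mapsto\delta_\xi$ belongs to $C_b^2(\mathbb R;E)$. For small $\varepsilon>0$, the curve $\Theta(\xi)=(\xi,\varepsilon\delta_\xi)$ satisfies
$$\Theta'\in\mathcal C:=\{(p,q):|q|\le p/10\},\qquad|\Theta''|\le C\varepsilon.$$

Let $\omega(\xi)=1+\xi^2$. The form $\mathfrak a(q)=\|\omega q\|_{H^{-2}(\mathbb R)}^2$ is closed and densely defined on $E$. Let $A$ be the associated self-adjoint operator.

The kernel of $(1-\partial^2)^{-2}$ is $G(s)=\frac14(1+|s|)e^{-|s|}$. Under the Riesz isometry between $E$ and $H^3(\mathbb R)$, the vector $A\delta_\xi$ corresponds to $\omega(\xi)\omega(\cdot)G(\cdot-\xi)$. Now $G\in C^2$, its third derivative is smooth apart from one jump, and these derivatives decay exponentially. Hence
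$$|A(\delta_\xi-\delta_{\xi'})|\le C|\xi-\xi'|^{1/2}(1+|\xi|+|\xi'|)^4.\tag{4.1}$$

On the form domain define the linear maps
$$B_l(x)q=\Big(\varepsilon^{-1}\langle q,g_l(x,\cdot)\rangle,\;-\partial_\xi\big(g_l(x,\cdot)q\big)\Big)\in\mathbb H.$$
By (H3), $x\mapsto g(x,\cdot)/\omega$ is bounded and Lipschitz with values in $H^2(\mathbb R;\ell^2)$. Since $H^2(\mathbb R)$ is an algebra,
$$B_l(x)(\varepsilon\delta_\xi)=\Theta'(\xi)g_l(x,\xi),\qquad\sum_l\big(|B_lq|^2+|\nabla_xB_lq|^2\big)\le C_\varepsilon\mathfrak a(q).\tag{4.2}$$

### 4.2. The obstacle problem

The closed convex set
$$K=\{(a,b)\in\mathbb H:|b|\le a(1-a)\}$$
lies in the unit ball and has vertices $0$ and $e=(1,0)$. Its support function is
$$h(p,q)=p^+\quad\text{if }|p|\ge|q|,\qquad h(p,q)=\frac{(p+|q|)^2}{4|q|}\quad\text{if }|p|<|q|.$$
Away from the origin, $Dh$ is a vertex in the first region. In the second region,
$$Dh=\big(a,\,a(1-a)q/|q|\big),\qquad a=\tfrac12(1+p/|q|).$$
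Thus $Dh$ is $0$-homogeneous and Lipschitz on the unit sphere, and
$$0\le h(y+\mathbf k)-h(y)-Dh(y)\cdot\mathbf k\le C|\mathbf k|^2/|y|\qquad(y\ne0).\tag{4.3}$$

For $\tau>0$ and $\mathbf w\in H^{-1}(\mathcal O;\mathbb H)$, set
$$\mathcal N(\mathbf w)=\max\Big\{\langle\mathbf w,\psi\rangle-\frac\tau2\|\nabla\psi\|^2:\ \psi\in H^1_0(\mathcal O;\mathbb H),\ \psi\in K\text{ a.e.}\Big\}.$$
This functional is convex. Its gradient is the maximizer $\psi[\mathbf w]$, which is $1/\tau$-Lipschitz from $H^{-1}$ to $H_0^1$. The remainder
$$\mathcal R(\mathbf w;\mathbf k)=\mathcal N(\mathbf w+\mathbf k)-\mathcal N(\mathbf w)-\langle\mathbf k,\psi[\mathbf w]\rangle$$
is convex in $\mathbf k$, and
$$0\le\mathcal R(\mathbf w;\mathbf k)\le\langle\mathbf k,\psi[\mathbf w+\mathbf k]-\psi[\mathbf w]\rangle\le\|\mathbf k\|_*^2/\tau.\tag{4.4}$$
Errors will be measured by
$$\rho_\tau(\mathbf w)=\|\mathbf w\|\big(\|\mathbf w-P_{\sqrt\tau}\mathbf w\|+\tau^{1/4}\|\mathbf w\|_1^{1/2}\big).$$

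**Lemma 4.2** (Properties of the maximizer). *Let $\mathbf w=(w,q)\in L^2(\mathcal O;\mathbb H)$ take values in $\mathcal C\cup-\mathcal C$. Set $\psi=(\psi_0,\psi_1)=\psi[\mathbf w]$ and $\Sigma=\{x:\psi(x)\notin\{0,e\}\}$.*

1. *We have $\Delta\psi\in L^2$. The vector $\hat{\mathbf w}:=\mathbf w+\tau\Delta\psi$ lies a.e. in the normal cone to $K$ at $\psi$, and equals $\mathbf w$ off $\Sigma$.*
2. *Let $\mathbf z\in H_0^1(\mathcal O;\mathbb H)$. If, at a.e. point, $\mathbf z$ and $\mathbf w$ both lie in $\mathcal C$ or both in $-\mathcal C$, then $\langle\Delta\mathbf z,\psi\rangle\le0$.*
3. *We have $\int_\Sigma w^2\le3\rho_\tau(\mathbf w)$, and*
$$\mathcal N(\mathbf w)\le\int w^+,\qquad\int\max\{w^+,\psi_0|w|\}\le\mathcal N(\mathbf w)+C\rho_\tau(\mathbf w)^{1/2}.$$

*Proof.* Ad (1). Since $0\in K$, the resolvent $\psi^s=(1-s\Delta)^{-1}\psi$ takes values in $K$. Using it in the variational inequality for $\psi$ gives $\tau\|\Delta\psi^s\|\le\|\mathbf w\|$, so $\Delta\psi\in L^2$. The variational inequality then extends to all measurable $K$-valued functions, which proves the normal cone condition. Each coordinate of $\psi$ is in $H^2_{\rm loc}$, so $\Delta\psi=0$ a.e. off $\Sigma$.

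Ad (2). Since $-\Delta\psi=\lim_{s\to0}(\psi-\psi^s)/s$ in $L^2$, the normal cone condition gives
$$\hat{\mathbf w}\cdot(\mathbf w-\hat{\mathbf w})\ge0\quad\text{a.e.}\tag{4.5}$$
On $\Sigma$ write $\hat{\mathbf w}=\mu\mathbf n$, where $\mu\geq0$ and $\mathbf n$ is a unit vector whose first component is at most $2^{-1/2}$ in modulus. Let $z$ be the first component of $\mathbf z$. The cone condition and (4.5) give
$$\mu\le0.81|w|,\qquad|\mathbf z\cdot\mathbf n|\le0.81|z|,\qquad\mathbf z\cdot\mathbf w\ge0.99\,zw.$$
Consequently,
$$-\tau\,\mathbf z\cdot\Delta\psi=\mathbf z\cdot(\mathbf w-\hat{\mathbf w})\ge\tfrac13zw\ge0\quad\text{on }\Sigma.\tag{4.6}$$
Integration proves (2).

Ad (3). From $\hat{\mathbf w}\cdot\psi\ge0$ we get $\tau\|\nabla\psi\|^2\le\|\mathbf w\|_1$, and from (4.5) we get $\tau|\Delta\psi|\le|\mathbf w|$. Use the pointwise inequality (4.6) with $\mathbf z=\mathbf w$:
$$\frac13\int_\Sigma w^2\le\|\mathbf w-P_{\sqrt\tau}\mathbf w\|\,\|\mathbf w\|+\tau\|\nabla P_{\sqrt\tau}\mathbf w\|\,\|\nabla\psi\|\le\rho_\tau(\mathbf w).$$
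Next, $\mathcal N(\mathbf w)\le\int h(\mathbf w)=\int w^+$, and
$$\mathcal N(\mathbf w)=\int h(\hat{\mathbf w})+\frac\tau2\|\nabla\psi\|^2\ge\int_{\mathcal O\setminus\Sigma}w^+.\tag{4.7}$$
Finally, $\psi_0|w|=w^+$ off $\Sigma$ by (1), and $\int_\Sigma|w|\le C\rho_\tau(\mathbf w)^{1/2}$. ∎

The general bound (4.4) has size $1/\tau$. In the direction of the noise, the second-order term is instead small.

**Lemma 4.3** (The Itô correction). *Let $v,v'\in L^6(\mathcal O)$, and set $\Lambda=1+|v|+|v'|$ and $\mathbf w=(w,q)=\Theta(v)-\Theta(v')$. Let $\mathbf k=\sum_l\gamma_lB_lq$, where the $\gamma_l$ are independent centered Gaussians of variance $\delta$. Then*
$$\mathbb E\,\mathcal R(\mathbf w;\mathbf k)\le C_\varepsilon\big(\delta\rho_\tau(\mathbf w)^{1/4}+\delta^{3/2}\big)\|\Lambda\|_6^4,$$
*with $C_\varepsilon$ independent of $\tau$.*

*Proof.* Write $\hat{\mathbf w}=(\hat w,\hat q)$. By the formula for $Dh$, on $\Sigma$ we have $\hat q=\lambda\psi_1$ with a scalar $\lambda\ge0$. Setting $\lambda=0$ elsewhere,
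$$\lambda\psi_1-\tau\Delta\psi_1=q\,1_\Sigma.$$
Let $\Pi_N$ be the spectral projection of $A$ on $[0,N]$, and set $\chi=A\Pi_N\psi_1$. First, test the equation by $\chi$. Second, apply $A\Pi_N$, test by $\chi/\sqrt{|\chi|^2+\kappa}$, and discard the nonnegative gradient term. Letting $\kappa\to0$ and $N\to\infty$, and using (4.1) and Lemma 4.2(3), we obtain
$$\tau\int\mathfrak a(\nabla\psi_1)+\int_\Sigma|A\hat q|\le2\int_\Sigma|Aq|\le C\rho_\tau(\mathbf w)^{1/4}\|\Lambda\|_6^4.\tag{4.8}$$

It suffices to treat finite sums over $l$. Put $\hat{\mathbf k}=\sum_l\gamma_lB_l\hat q$, and split
$$\mathbf w+\mathbf k=(\hat{\mathbf w}+\hat{\mathbf k})+(-\tau\Delta\psi+\mathbf k-\hat{\mathbf k}).$$
In the definition of $\mathcal N$, bound the first part by the support function and the second by the unconstrained maximum. Subtracting the identity in (4.7) gives
$$\mathcal R(\mathbf w;\mathbf k)\le\int\Big(h(\hat{\mathbf w}+\hat{\mathbf k})-h(\hat{\mathbf w})-\psi\cdot\hat{\mathbf k}\Big)+\frac1{2\tau}\|\mathbf k-\hat{\mathbf k}\|_*^2.\tag{4.9}$$

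By approximation with $\Pi_N$,
$$B_l(q-\hat q)=-\tau\operatorname{div}(B_l\nabla\psi_1)+\tau\nabla B_l\cdot\nabla\psi_1.$$
Hence, by (4.2), the last term of (4.9) has expectation at most $C_\varepsilon\delta\tau\int\mathfrak a(\nabla\psi_1)$.

The integrand in (4.9) vanishes where $\hat q=0$. Elsewhere on $\Sigma$, (4.2) and (4.3) bound its expectation by
$$C_\varepsilon\delta\,\mathfrak a(\hat q)/|\hat q|\le C_\varepsilon\delta|A\hat q|.$$

Off $\Sigma$ we have $\hat{\mathbf w}=\mathbf w$ and $\hat{\mathbf k}=\mathbf k$, and $h$ is linear on the ball of radius $|\mathbf w|/2$ about $\mathbf w$. The integrand is therefore at most $8|\mathbf k|^3/|\mathbf w|^2$. Since
$$|\Theta'(v)g(v)-\Theta'(v')g(v')|\le C\Lambda|w|,$$
its expectation is at most $C\delta^{3/2}\Lambda^4$. We conclude by (4.8). ∎

### 4.3. Proof of Proposition 4.1

Drop the index $n$, and let $[\,\cdot\,]$ denote the difference between an unprimed expression and its primed counterpart. By (3.2), the process $\mathbf w=(w,q)=[\Theta(v)]$ satisfies $d\mathbf w=\mathbf b\,dt+\boldsymbol\sigma\cdot dW$, where $\boldsymbol\sigma=[\Theta'(v)g(y)]$ and
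$$\mathbf b=\Delta\mathbf z+\operatorname{div}[\Theta'(v)R]+[\Theta'(v)f(y)]+\big[\Theta''(v)(\tfrac12|g(y)|^2-m)\big],\qquad\mathbf z=\int_{v'}^v\Theta'\phi_n'.$$
The drift takes values in $H^{-1}+L^1$, so it can be paired with the bounded function $\psi=\psi[\mathbf w]$. Since $\Theta'\in\mathcal C$, Lemma 4.2(2) applies to $\mathbf z$.

Set $r_{n,\tau}=\mathbb E\int_0^T\rho_\tau(\mathbf w)\,dt$. Below, $o(1)$ tends to zero as $n\to\infty$ with $\varepsilon,\tau$ fixed. Lemma 4.2, estimate (3.3), and consistency give
$$\mathbb E\int_0^t\langle\mathbf b,\psi\rangle\le L\,\mathbb E\int_0^t\mathcal N(\mathbf w)+Cr_{n,\tau}^{1/2}+C\varepsilon+o(1).\tag{4.10}$$

Expand $\mathcal N(\mathbf w)$ along a partition $(s_i)$ of $[0,t]$, and let the mesh tend to zero. The expected sum of the first-order terms converges to the left side of (4.10). For the remainders, split the $i$-th increment into
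$$\mathbf k_i^1=\int_{s_i}^{s_{i+1}}Bq(s_i)\cdot dW,\quad\mathbf k_i^2=\int_{s_i}^{s_{i+1}}\big(\boldsymbol\sigma-Bq(s_i)\big)\cdot dW,\quad\mathbf k_i^3=\int_{s_i}^{s_{i+1}}\mathbf b\,ds.$$
By convexity, it suffices to estimate $\mathbb E\sum_i\mathcal R(\mathbf w(s_i);3\mathbf k_i^l)$ for each $l$.

- For $l=1$, apply Lemma 4.3 conditionally. By (3.3), the upper limit is at most $C_\varepsilon r_{n,\tau}^{1/4}$.
- For $l=2$, (4.4) bounds the upper limit by $C\tau^{-1}\|\boldsymbol\sigma-Bq\|_{\mathbb L^2}^2$. This is $o(1)$ by (4.2) and consistency.
- For $l=3$, the middle bound in (4.4) pairs $\mathbf b$ with $\psi[\mathbf w(s_i)+3\mathbf k_i^3]-\psi[\mathbf w(s_i)]$. These differences are bounded by $2$. They tend to zero in $L^2(\Omega;L^\infty(0,T;H_0^1))$, because $\int_0^\cdot\mathbf b=\mathbf w-\mathbf w(0)-\int_0^\cdot\boldsymbol\sigma\cdot dW$ belongs to $L^2(\Omega;C([0,T];L^2))$. The sum vanishes in the limit by dominated convergence.

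Gronwall's lemma now gives
$$\mathbb E\,\mathcal N(\mathbf w(t))\le e^{Lt}\Big(\|(v_0-v_0')^+\|_1+C\varepsilon+C_\varepsilon\big(r_{n,\tau}^{1/4}+r_{n,\tau}^{1/2}\big)+o(1)\Big).$$
The processes $\mathbf w_n$ are tight in $L^2(Q;\mathbb H)$ and have bounded moments. Hence $\sup_nr_{n,\tau}\to0$ as $\tau\to0$. Apply Lemma 4.2(3), integrate in time, and let $n\to\infty$, $\tau\to0$, and $\varepsilon\to0$, in this order. ∎

## 5. Strong compactness

We use the following result of Ambrosio, Ponce & Rodiac [1, Theorem 1.1]. If $H\in L^1_{\rm loc}$ and $\Delta H$ is a locally finite measure, then the absolutely continuous part of $\Delta H$ vanishes a.e. on $\{H=0\}$. The case $d=1$ follows by adding a variable.

A *plateau* is a maximal nonempty open interval $I=(a,b)$, possibly unbounded, on which $\phi$ equals a constant $c$. There are countably many plateaus.

**Proposition 5.1** (Tightness). *Let $(v_n)$ be an approximating sequence. If it is consistent, or if $(y_n)$ is tight in $L^2(Q)$, then $(v_n)$ is tight in $L^2(Q)$.*

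*Proof.* **Stochastic compactness.** Let $\eta\in C_c^2(\mathbb R)$ and $\zeta\in C_c^\infty(\mathcal O)$. By (3.2) and (3.3), $\int\zeta\eta(v_n)$ is the sum of a process with bounded expected variation and a martingale bounded in $L^2(\Omega;H^{1/3}(0,T))$. Thus $\eta(v_n)$ is tight in $L^2(0,T;H^{-1})$.

Start from any subsequence. By Proposition 3.4(1) and Skorokhod's theorem, after a further extraction and a change of probability space, the following hold almost surely:

- $v_n\to v$ in $C([0,T];H^{-1})$, and $\sup_{n,t}\|v_n(t)\|<\infty$;
- $v_n$ generates a Young measure $\nu_{t,x}$, and $\eta(v_n)\to\bar\eta:=\int\eta\,d\nu$ in $L^2(0,T;H^{-1})$ for $\eta\in C_c(\mathbb R)$;
- $m_n$ converges weakly as a measure on $\overline Q$, and $(u_n-c)^\pm\rightharpoonup U^\pm$ for each plateau;
- the Wiener processes converge, $R_n\to0$ in $L^2(Q)$, and in the second case $y_n\to y$ in $L^2(Q)$.

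The barycenter of $\nu$ is $v$. In view of (3.3), it suffices to prove that its variance $V$ vanishes.

Set $(\mathsf f,\sigma)=(f,g)(x,\xi)$ in the consistent case, and $(\mathsf f,\sigma)=(f,g)(x,y)$ otherwise. Define
$$X^\eta=\bar\eta-\eta(v_0)-\int_0^\cdot\overline{\eta'\mathsf f+\tfrac12\eta''|\sigma|^2}\,dt-\int_0^\cdot\overline{\eta'\sigma}\cdot dW.$$
By the stochastic Fubini theorem, the integrals can be read for a.e. fixed $x$ and are then continuous in time. For negative times set $\nu=\delta_{v_0}$ and $\mathsf f=\sigma=X^\eta=0$.

**Oscillations are confined to plateaus.** The bound on $u_n$ shows that $\nu$ is supported in $\overline D$. Let $\xi_1<\xi_2$ be points of $D$ where $\phi$ is single-valued, with $\phi(\xi_1)<\phi(\xi_2)$. Take nonnegative $\eta_1\in C_c(-\infty,\xi_1)$ and $\eta_2\in C_c(\xi_2,\infty)$. Then (3.4) gives
$$\mathbb E\int_Q\bar\eta_2\,P_s\bar\eta_1\le Cs,$$
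and hence $\bar\eta_1\bar\eta_2=0$. So, almost everywhere, either $\nu$ is a Dirac mass, or $v$ lies in a plateau $I$ and $\nu$ is supported in $\overline I$.

**The potential is constant during an excursion.** Fix a plateau $I=(a,b)$. Let $J\subset(-\infty,T)$ be an open interval with endpoints in $\mathbb Q\cup\{T\}$. Put
$$E_J^+=\{x:\operatorname*{ess\,sup}_Jv(\cdot,x)<b\},\qquad E_J^-=\{x:\operatorname*{ess\,inf}_Jv(\cdot,x)>a\},$$
with the convention that the set is $\mathcal O$ if the corresponding endpoint is infinite. We claim that the absolutely continuous part of $U^\pm(J\times\cdot)$ vanishes on $E_J^\pm$.

By symmetry, consider $U^+$. If $b=\infty$, then for large $N$,
$$(u_n-c)^+\le(\phi_n(N)-c)^++|u_n-c||v_n|/N,$$
so $U^+=0$ by (3.3). Otherwise take $b'\in I$. We have
$$(u_n(x)-\phi_n(b'))^+(b'-v_n(x'))^+\le(u_n(x)-u_n(x'))(v_n(x)-v_n(x')).$$
If $t_n\to t$, then $v_n(t_n)\rightharpoonup v(t)$ in $L^2$. By convexity, the lower limit of $P_s(b'-v_n)^+$ along any sequence $(t_n,x_n)\to(t,x)\in[0,T]\times\mathcal O$ is at least $P_s(b'-v)^+(t,x)$. Thus (3.4) passes to the limit:
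$$\mathbb E\int_{[0,T]\times\mathcal O}P_s(b'-v)^+\,dU^+\le Cs.$$
Almost surely, this integral has lower limit zero as $s\to0$.

Let $F=\{x:\operatorname{ess\,sup}_Jv(\cdot,x)\le b'-\kappa\}$ with $\kappa>0$. Weak continuity gives $(b'-v(t))^+\ge\kappa1_F$ for every $t\in J\cap[0,T]$. Since $P_s1_F\to1_F$ in measure, Fatou's lemma proves the claim on $F$. Let $b'\uparrow b$ and $\kappa\downarrow0$.

**Pointwise entropy inequalities.** Let $\eta'$ and $\eta''$ be bounded, and pass to the limit in (3.2) with $k_0\in I$. After testing in space, the stochastic integrands converge in $L^2(0,T;\ell^2)$ in probability. Since the Wiener processes converge too, so do the stochastic integrals [13, Lemma 2.1]. We obtain
$$\partial_tX^\eta=\Delta\Phi-\mu^\eta\quad\text{in }\mathcal D'((-\infty,T)\times\mathcal O).$$
Here $\Phi$ and $\mu^\eta$ are finite measures, $|\Phi|\le C(U^++U^-)$, and $\mu^\eta\ge0$ if $\eta$ is convex.

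If $\eta'=0$ on $[b',\infty)$ for some $b'<b$, choosing $k_0\ge b'$ removes $U^+$ from this bound. The symmetric statement holds for $U^-$. If $\eta'$ has compact support in $I$, then $\Phi=0$.

For $0\le\chi\in C_c^\infty(J)$, the measure $H=\int\chi(t)\,\Phi(dt,\cdot)$ satisfies
$$\Delta H=-\int\chi'X^\eta\,dt+\int\chi(t)\,\mu^\eta(dt,\cdot).$$
Thus $H\in L^1_{\rm loc}$, and $H=0$ a.e. on $E_J^+\cap E_J^-$. For convex $\eta$, the result of [1] gives $\int\chi'X^\eta\,dt\ge0$ there. Up to null sets, we have proved the following two statements.

**(A)** If $\eta$ is convex and $x\in E_J^+\cap E_J^-$, then $X^\eta(\cdot,x)$ is nonincreasing on $J$. The condition $x\in E_J^+$ can be dropped if $\eta'=0$ on some $[b',\infty)$ with $b'<b$, and symmetrically for $E_J^-$.

**(B)** If $\eta'$ has compact support in $I$, then $X^\eta(\cdot,x)$ has bounded variation.

By truncation and (3.3), (A) extends to convex $\eta$ with polynomially bounded $\eta''$.

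**The start of an excursion.** Fix $(\omega,x)$ outside the null sets associated with the countably many choices used below. Limits in time are essential limits. Let $\pi$ be the projection of $\mathbb R$ onto $\overline I$. The structure of $\nu$ gives $\bar\pi=\pi(v)$.

The function $\overline{\pi^4}$ is bounded in time. This is clear for bounded $I$. If $a=-\infty$, apply (A) to $((b'-\xi)^+)^4$ with $b'\in I$, and argue symmetrically if $b=\infty$.

We can approximate $\pi$, uniformly relative to $1+\pi^4$, by functions as in (B). Hence $\bar\pi$ has one-sided limits everywhere. Denote its right-continuous version by $\mathsf p$.

We claim that $\mathsf p(t)\in I$ implies $\mathsf p(t-)\in I$. Suppose instead that $\mathsf p(t-)=b$; the case $\mathsf p(t-)=a$ is symmetric. Then $x\in E_J^-$ for some neighborhood $J$ of $t$. Take $b'\in(\mathsf p(t),b)$ and $\eta=((b'-\xi)^+)^3$. By (A) and Jensen's inequality,
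$$\bar\eta(t-)\ge\bar\eta(t+)\ge\eta(\mathsf p(t))>0.$$
However, $\bar\eta\le\overline{(b-\pi)^3}$ on $J$. The right side tends to zero from the left, because $\overline{b-\pi}\to0$ and $\overline{\pi^4}$ is bounded. This contradiction proves the claim.

Now let $\mathsf p(t)\in I$, and let $t_0$ be the infimum of all $s$ such that $\mathsf p\in I$ on $[s,t]$. By the claim, $t_0<t$, and on compact subintervals of $(t_0,t]$ the values of $\mathsf p$ stay in a compact subset of $I$.

Either $t_0=-\infty$ or $\mathsf p(t_0)\in\partial I$. In both cases $V(s)\to0$ as $s\downarrow t_0$. In the second case this follows from the same interpolation between first and fourth moments.

**The variance vanishes.** Apply (A) to $\pm\xi$ and $\xi^2$. On $(t_0,t]$, the process $X^\xi$ is constant and $X^{\xi^2}$ is nonincreasing. In particular, $v$ has the increments of $\int\bar{\mathsf f}\,dt+\int\bar\sigma\cdot dW$ there.

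Itô's formula for $v^2$, started at a countable dense set of deterministic times, applies on this interval by locality of the stochastic integral. It shows that $V-Y$ is nonincreasing there, where
$$Y=\int_0^\cdot\Big(2\operatorname{Cov}_\nu(\xi,\mathsf f)+\overline{|\sigma|^2}-|\bar\sigma|^2\Big)dt+2\int_0^\cdot\operatorname{Cov}_\nu(\xi,\sigma)\cdot dW.$$
Since $V=0$ whenever $v$ lies in no plateau, we conclude that
$$V(t)\le2\sup_{s\le t}|Y(s)|\quad\text{for a.e. }t.$$
Both integrands of $Y$ are bounded by $CV$, because $f$ and $g$ are Lipschitz in $\xi$. Fix $x$ and stop when $|Y|$ reaches $1$. The Burkholder and Gronwall inequalities give $Y=0$, and hence $V=0$. ∎

## 6. Well-posedness and stability: Proof of Theorems 2.4 and 2.5

We use one observation repeatedly. A sequence that is tight in $L^2(Q)$, bounded in every $\mathbb L^p$, and tends to zero in $L^2(\Omega\times(0,T);H^{-1})$ tends to zero in every $\mathbb L^p$.

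**Convergence of consistent sequences.** Let $(v_n)$ and $(\tilde v_n)$ be consistent sequences for $(\alpha,v_0)$. By Proposition 5.1, both are tight in $L^2(Q)$, and hence so is $(\tilde y_n)$.

Let $v_n'$ solve the equation with graph $\phi_n$, datum $v_0$, remainder $R_n'=0$, and prescribed $y_n'=\tilde y_n$. This sequence is tight by Proposition 5.1, and $v_n'-\tilde v_n\to0$ in $\mathbb X$ by Proposition 3.4(2). By the observation, the convergence holds in every $\mathbb L^p$, so $(v_n')$ is consistent.

Proposition 4.1, applied in both orders, gives $v_n-v_n'\to0$ in $\mathbb L^1$. Therefore $v_n-\tilde v_n\to0$ in every $\mathbb L^p$, and also in $\mathbb X$ by Proposition 3.4(2).

Applied to pairs of subsequences, this shows that consistent sequences are Cauchy. All of them converge to the same limit $v\in\mathbb X\cap\mathbb L$.

**Existence.** Mollify the $1/n$-Yosida approximation of $\phi$ at scale $n^{-2}$, subtract its value at zero, and add $\xi/n$. This gives regular graphs $\phi_n\to\phi$ with
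$$j_n(\xi)\le j(\xi)+C(1+\xi^2)/n,\qquad\liminf_nj_n(\xi_n)\ge j(\xi)\quad\text{if }\xi_n\to\xi.$$
Take a consistent sequence with $R_n=0$. By Itô's formula and convexity, $v_n$ satisfies (2.1) with $j_n$, $f(y_n)$, and $g(y_n)$. Strong convergence and Fatou's lemma show that $v$ is a solution. Note that $j(v)\in\mathbb L^1$ because $j_n(v_n)\le u_nv_n$.

**Uniqueness and comparison.** Let $v$ be any solution, and construct $v_n$ with these graphs, $R_n=0$, and $y_n=v$. Propositions 3.4(3) and 5.1 give $v_n\to v$ in every $\mathbb L^p$. Thus $(v_n)$ is consistent, which proves uniqueness.

For two solutions, Proposition 4.1 gives (2.2) for a.e. $t$. By (3.3), solutions are weakly continuous in time with values in $L^2(\Omega\times\mathcal O)$. Lower semicontinuity extends (2.2) to every $t$. This proves Theorem 2.4.

**Dependence on the graph.** The solution $v^{(n)}$ for $(\alpha_n,v_{0,n})$ is the limit of a consistent sequence of the type constructed after Lemma 3.2. The moment bounds for these sequences do not depend on $n$.

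Choose a member $v_n$ within $1/n$ of $v^{(n)}$ in $\mathbb X\cap\mathbb L^2$, with $\|y_n-v_n\|_{\mathbb L^2}\le1/n$. We also require the resolvent of its graph to be within $1/n$ of that of $\alpha_n^{-1}$ on $[-n,n]$. Then $(v_n)$ is consistent for $(\alpha,v_0)$, so it converges to $v$. This proves Theorem 2.5. ∎

## 7. Nonlinear fluxes: Proof of Theorem 2.6

Set $R_n=\beta(\nabla u_n)-\nabla u_n$ and $y_n=v_n$. Then $R_n$ is bounded, $m_n\ge0$, and (3.3) holds. By Section 6, it suffices to prove that $R_n\to0$ in measure.

Fix $s\in(0,1)$. On $\{|v_n|\le1-s\}$ we have
$$\beta(\nabla u_n)\cdot\nabla u_n=\phi_n'(v_n)m_n\to0\quad\text{in }\mathbb L^1.$$
Hence $\nabla u_n$ and $R_n$ tend to zero in measure on this set. It remains to show that
$$\lim_{s\to0}\limsup_n\mathbb E\int_Q1_{\{|v_n|>1-s\}}=0.\tag{7.1}$$
By symmetry, consider the level $1$.

Fix $\kappa\in(0,1)$. Take a ball in $\mathcal O$ on which $|g(x,1)-g_0|\le\kappa|g_0|$ for some nonzero $g_0\in\ell^2$. Let $\zeta\ge0$ be a test function supported in this ball, with $\int\zeta=1$.

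Choose a convex $\eta\in C^2$ with bounded $\eta',\eta''$, equal to $e^\xi$ for $\xi\le1$. Below, $\eta$ and its derivatives are evaluated at $(v_n-1)/s$. Set $a_n=\int\zeta\eta$.

Let $\chi$ be smooth and nondecreasing on $[0,\infty)$, zero near $0$ and equal to $1$ on $[\kappa,\infty)$, with $a\chi'(a)\le\kappa$. Define $F$, up to a constant, by
$$F'(a)=-\frac{\chi(a)}{a(1+a)}.$$
Then $F\in C_b^2$, and
$$F'\le0,\qquad a|F'|+a^2|F''|\le4,\qquad aF'+a^2F''\ge\frac a{(1+a)^2}-2\kappa.\tag{7.2}$$

Apply Itô's formula to $s^2F(a_n)$, using (3.2) with $k_0=0$. The term containing $m_n$ is nonnegative. The fluxes and the source contribute $O(s)$ by (3.3). Therefore
$$\mathbb E\int_0^T\bigg(F'(a_n)\int\zeta\eta''|g(v_n)|^2+F''(a_n)\Big|\int\zeta\eta'g(v_n)\Big|^2\bigg)\le C_{\kappa,\zeta}\,s.\tag{7.3}$$

Since $\phi_n(1+s)\to\infty$, (3.3) shows that the set $\{v_n>1+s\}$ contributes $o(1)$ as $n\to\infty$, in every $L^p(\Omega\times(0,T))$. On its complement,
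$$\eta=\eta'=\eta''\le e,\qquad\eta\,\big(|v_n-1|+|v_n-1|^2\big)\le Cs.$$
Up to errors $O(s)+o(1)$, the factors multiplying $F'$ and $F''$ in (7.3) are thus
$$|g_0|^2a_n(1+O(\kappa))\qquad\text{and}\qquad|g_0|^2a_n^2(1+O(\kappa)),$$
with absolute constants in $O(\kappa)$. By (7.2),
$$\limsup_{s\to0}\limsup_n\mathbb E\int_0^T\frac{a_n}{(1+a_n)^2}\le CT\kappa.$$
Since $e^{-1}\int\zeta1_{\{v_n>1-s\}}\le a_n\le e+o(1)$, we obtain
$$\limsup_{s\to0}\limsup_n\mathbb E\int_Q\zeta\,1_{\{v_n>1-s\}}\le CT\kappa\int\zeta,$$
with an absolute constant $C$.

The set $\{g(\cdot,1)\ne0\}$ is open and has full measure in $\mathcal O$. Sum over a partition of unity on a compact subset, let $\kappa\to0$, and exhaust this set by compact subsets. This proves (7.1). ∎

## 8. Applications

### 8.1. Distributional solutions

Call $(v,u)$ a *distributional solution* if $v\in\mathbb X\cap\mathbb L$, $u\in\mathbb L^1$, $v\in\alpha(u)$ a.e., and (1.2) holds when tested against each Dirichlet eigenfunction.

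**Corollary 8.1.** *Assume* (H1)–(H4). *If $(v,u)$ is a distributional solution with $u\in\mathbb L^q$ for some $q>1$, then $v$ is the solution of Theorem 2.4. If $\alpha$ is surjective, the solution of Theorem 2.4 is distributional.*

*Proof.* For the first assertion, apply Itô's formula to $\|P_s(v-Z)\|_*^2$. As $s\to0$, the diffusion term converges to
$$-2\,\mathbb E\int_0^t\!\!\int u(v-Z)\le-2\,\mathbb E\int_0^t\!\!\int\big(j(v)-j(Z)\big).$$
This gives (2.1).

If $\alpha$ is surjective, the approximations $\phi_n$ are locally uniformly bounded on $\mathbb R$. The bound on $u_nv_n$ then makes $(u_n)$ uniformly integrable. Along a subsequence, $u_n\rightharpoonup u$ in $\mathbb L^1$ and $v_n\to v$ a.e. Egorov's theorem and graph convergence give $u\in\phi(v)$, and the equation passes to the limit. ∎

In particular, when $\phi$ has polynomial growth, distributional solutions exist and $v$ is unique without any entropy condition. This covers the porous medium and fast diffusion equations, the Stefan problem with enthalpy-dependent noise, and the sandpile graph $\phi=\operatorname{sign}$.

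### 8.2. Saturation and singular limits

Theorem 2.4 applies to the Hele-Shaw graph $\alpha=\operatorname{sign}$. It also applies to the bounded saturation curves of the Richards equation without gravity, written in the Kirchhoff variable.

Theorem 2.5 gives strong convergence in the corresponding limits. For example, if $|v_0|\le1$, the solutions of
$$dv=\Delta(|v|^{m-1}v)\,dt+f(v)\,dt+g(v)\cdot dW$$
converge in every $\mathbb L^p$ to the Hele-Shaw solution as $m\to\infty$, and to the sandpile solution as $m\to0$. The limits of vanishing latent heat and vanishing specific heat in the Stefan problem are covered in the same way.

### 8.3. Non-Darcy flow and vanishing noise

A classical computation illustrates Theorem 2.6. Take $\mathcal O=(0,2)$, $v_0=1_{(0,1)}$, and a source $f(x)\ge0$ supported in $[0,1]$. Let $\beta$ be strictly increasing. Without noise, the saturated region of the Hele-Shaw problem is $(0,X(t))$ for as long as $X<2$, and its speed is determined by
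$$\int_0^{X}\beta^{-1}\Big(\int_x^2f-\dot X\Big)\,dx=0.$$
This speed depends on $\beta$ in general.

Now add one spatially constant Brownian motion of any amplitude $\delta>0$. For every $\beta$ as in Theorem 2.6, the Hele-Shaw limit is the solution with $\beta=\mathrm{id}$. The $H^{-1}$ estimate for its approximations shows that it converges, as $\delta\to0$, to the deterministic solution with $\beta=\mathrm{id}$. The vanishing-noise limit therefore selects Darcy's law rather than the flux $\beta$.

## References

1. L. Ambrosio, A. C. Ponce, R. Rodiac. Critical weak-$L^p$ differentiability of singular integrals. *Rev. Mat. Iberoam.* 36 (2020).
2. V. Barbu, G. Da Prato. The two phase stochastic Stefan problem. *Probab. Theory Related Fields* 124 (2002).
3. V. Barbu, G. Da Prato, M. Röckner. Existence of strong solutions for stochastic porous media equation under general monotonicity conditions. *Ann. Probab.* 37 (2009).
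4. V. Barbu, G. Da Prato, M. Röckner. *Stochastic Porous Media Equations.* Lecture Notes in Math. 2163, Springer, 2016.
5. C. Bauzet, G. Vallet, P. Wittbold. A degenerate parabolic-hyperbolic Cauchy problem with a stochastic force. *J. Hyperbolic Differ. Equ.* 12 (2015).
6. Ph. Bénilan, M. G. Crandall. The continuous dependence on $\varphi$ of solutions of $u_t-\Delta\varphi(u)=0$. *Indiana Univ. Math. J.* 30 (1981).
7. A. Bensoussan, A. Răşcanu. Stochastic variational inequalities in infinite-dimensional spaces. *Numer. Funct. Anal. Optim.* 18 (1997).
8. H. Brezis, M. G. Crandall. Uniqueness of solutions of the initial-value problem for $u_t-\Delta\varphi(u)=0$. *J. Math. Pures Appl.* 58 (1979).
9. E. Cépa. Problème de Skorohod multivoque. *Ann. Probab.* 26 (1998).
10. I. Ciotir. A Trotter type result for the stochastic porous media equations. *Nonlinear Anal.* 71 (2009).
11. K. Dareiotis, M. Gerencsér, B. Gess. Entropy solutions for stochastic porous media equations. *J. Differential Equations* 266 (2019).
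12. K. Dareiotis, B. Gess, P. Tsatsoulis. Ergodicity for stochastic porous media equations with multiplicative noise. *SIAM J. Math. Anal.* 52 (2020).
13. A. Debussche, N. Glatt-Holtz, R. Temam. Local martingale and pathwise solutions for an abstract fluids model. *Phys. D* 240 (2011).
14. A. Debussche, M. Hofmanová, J. Vovelle. Degenerate parabolic stochastic partial differential equations: quasilinear case. *Ann. Probab.* 44 (2016).
15. P. Dupuis, H. Ishii. On Lipschitz continuity of the solution mapping to the Skorokhod problem, with applications. *Stochastics Stochastics Rep.* 35 (1991).
16. B. Gess, M. Hofmanová. Well-posedness and regularity for quasilinear degenerate parabolic-hyperbolic SPDE. *Ann. Probab.* 46 (2018).
17. B. Gess, M. Röckner. Singular-degenerate multivalued stochastic fast diffusion equations. *SIAM J. Math. Anal.* 47 (2015).
18. B. Gess, M. Röckner, W. Wu. SVI solutions to stochastic nonlinear diffusion equations on general measure spaces. arXiv:2402.01479.
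19. B. Gess, J. M. Tölle. Stability of solutions to stochastic partial differential equations. *J. Differential Equations* 260 (2016).
20. I. G. Götz, B. B. Zaltzman. Nonincrease of mushy region in a nonhomogeneous Stefan problem. *Quart. Appl. Math.* 49 (1991).
21. N. V. Krylov. A relatively short proof of Itô's formula for SPDEs and its applications. *Stoch. Partial Differ. Equ. Anal. Comput.* 1 (2013).
22. N. V. Krylov, B. L. Rozovskii. Stochastic evolution equations. *J. Soviet Math.* 16 (1981).
23. P.-L. Lions, B. Perthame, E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. *J. Amer. Math. Soc.* 7 (1994).
24. M. Neuß. Well-posedness of SVI solutions to singular-degenerate stochastic porous media equations arising in self-organised criticality. arXiv:2002.01220.
25. A. Răşcanu. Deterministic and stochastic differential equations in Hilbert spaces involving multivalued maximal monotone operators. *Panamer. Math. J.* 6 (1996).
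26. N. Sapountzoglou, P. Wittbold, A. Zimmermann. On a doubly nonlinear PDE with stochastic perturbation. *Stoch. Partial Differ. Equ. Anal. Comput.* 7 (2019).
27. L. Scarpa, U. Stefanelli. Doubly nonlinear stochastic evolution equations. *Math. Models Methods Appl. Sci.* 30 (2020).
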